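\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hb}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\pr}{\partial}
\newcommand{\veps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\title[Sharp Stability of the PMT for AH Graphs]{Sharp Stability of the Positive Mass Theorem for Asymptotically Hyperbolic Graphs}
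\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hyperbolic space is the only complete asymptotically hyperbolic manifold with scalar curvature at least $-n(n-1)$ and zero mass. Cabrera Pacheco studied the stability of this statement, in the sense of currents, for balanced graphs with upward pointing mean curvature and star-shaped, outer-minimizing level sets. We remove these four hypotheses in every dimension $n\geq3$, and allow any number of horizons. In each ball, the flat distance from a graph of mass $\m$ to its asymptotic hyperplane is at most $\kappa\sqrt{\m}+O(\m)$. The exponent and the explicit constant $\kappa$ are optimal, as the AdS-Schwarzschild graphs show. We also prove convergence of volumes and pointed intrinsic flat convergence, with no bounds on the slope or the depth of the graphs.
\end{abstract}

\maketitle

\section{Introduction}

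Time-symmetric initial data for the Einstein equations with negative cosmological constant are modeled on asymptotically hyperbolic manifolds with scalar curvature $R\geq-n(n-1)$. Wang \cite{Wang} and Chru\'sciel and Herzlich \cite{CH} defined their mass and proved, for spin manifolds, that it is positive except for the hyperbolic space $\Hb^n$. The stability problem asks in what sense, and at what rate, a manifold of small mass approaches $\Hb^n$.

In the asymptotically flat setting, Huang and Lee \cite{HL} proved stability in the sense of currents for graphs with outer-minimizing level sets, and intrinsic flat versions followed in \cite{HLS,HLP}. Stability of general asymptotically flat manifolds, after removing sets with small boundary, is due to Dong and Song \cite{DS} for $n=3$ and to Wang and Zhang \cite{WZ} in all dimensions. In the hyperbolic setting there are results for conformally hyperbolic ends \cite{DGS2}, for spherically symmetric manifolds \cite{SS}, and for regions foliated by inverse mean curvature flow \cite{Allen}.

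Asymptotically hyperbolic graphs were studied by Dahl, Gicquaud and Sakovich \cite{DGS}. They are hypersurfaces $\{s=f(x)\}$ of $\Hb^{n+1}=(\R\times\Hb^n,V^2ds^2+b)$, where $b$ is the metric of $\Hb^n$ and $V=\cosh r$. The stability theorem of Cabrera Pacheco \cite{C} concerns such graphs under four additional hypotheses: the graph is balanced, its mean curvature vector points upward, and almost every level set is star-shaped and outer-minimizing. The rate stated there for the flat distance is $\m^{1/(n-2)}$. Cabrera Pacheco, Graf and Perales \cite{CGP} obtained intrinsic flat convergence by adding uniform bounds on the position of the horizon, on the slope outside a fixed ball, and on the depth. A quasi-local version is given in \cite{AL}.

We show that none of these hypotheses is needed, and we find the optimal rate. Let $\pi:\Hb^{n+1}\to\Hb^n$ be the projection and $\omega_{n-1}$ the volume of the unit sphere $\mathbb S^{n-1}$. Set
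\[
G(r)=\int_r^\infty\frac{dt}{\cosh^2t\,\sinh^{(n-2)/2}t},\qquad
\kappa_n(\rho)=\sqrt2\,\omega_{n-1}\int_0^\rho G(r)\cosh r\,\sinh^{n-1}r\,dr .
\]

\begin{thm}\label{main}
Let $M\subset\Hb^{n+1}$, $n\geq3$, be an asymptotically hyperbolic graph, entire or with minimal boundary, with scalar curvature $R\geq-n(n-1)$ and mass $\m$. Let $\Pi$ be the horizontal hyperplane to which $M$ is asymptotic. There is a constant $C=C(n)$ such that for every geodesic ball $U\subset\Hb^{n+1}$ of radius $\rho$, the flat distance in $U$ satisfies
\begin{equation}\label{flat}
d_{\mathcal F_U}(M,\Pi)\leq\kappa_n(\rho)\sqrt{\m}+Ce^\rho\m .
\end{equation}
Moreover, $|\pr M|\leq C\m$, and every Borel set $E\subset M\cap U$ satisfies
\begin{equation}\label{area}
0\leq\vol(E)-\vol(\pi(E))\leq Ce^\rho\m .
\end{equation}
For the AdS-Schwarzschild graphs $M_m$, with $U$ centered at the origin of $\Pi$,
\begin{equation}\label{sharp}
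\lim_{m\to0}m^{-1/2}\,d_{\mathcal F_U}(M_m,\Pi)=\kappa_n(\rho).
\end{equation}
\end{thm}

Here $\m$ is the invariant mass. For an unbalanced graph it can be much smaller than the value of the mass functional at $V$. The horizon may have several components, at different heights. It follows that graphs whose masses tend to zero converge to a hyperplane as currents. This also holds with the normalization of the height used in \cite{C} (Corollary \ref{currents}).

For $n\geq5$, \eqref{flat} improves the rate in \cite{C}. For $n=3$, \eqref{sharp} shows that the rate stated there cannot hold; see Remark \ref{correction}. Our proofs use no result of \cite{C} or \cite{CGP}.

The same estimates control the intrinsic geometry.

\begin{thm}\label{intrinsic}
Let $M_i$ be graphs as in Theorem \ref{main} with masses $\m_i\to0$, and let $p_i\in M_i$ satisfy
\begin{equation}\label{noncollapse}
\liminf_{i\to\infty}\vol\big(B^{M_i}(p_i,\veps)\big)>0\quad\text{for every }\veps>0 .
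\end{equation}
Then for almost every $\rho>0$ the closed balls of radius $\rho$ about $p_i$, with the distance of $M_i$, converge to a ball of radius $\rho$ in $\Hb^n$, in the intrinsic flat sense and in volume.
\end{thm}

Condition \eqref{noncollapse} keeps the base points out of thin wells, and it is necessary for the conclusion. It holds if $V|\nabla f_i|$ is uniformly bounded on balls of a fixed radius about $\pi(p_i)$. Thus Theorem \ref{intrinsic} contains the pointed theorem of \cite{CGP}. We do not treat manifolds that are not graphs.

The proofs in \cite{HL,C} use a differential inequality for the volume of the level sets, and the conditions on the level sets enter there. We work with the depth function $-Vf$ instead. Extending an argument of Huang and Wu \cite{HW1,HW2}, we first show that the mean curvature has a sign, with no convexity condition on the horizon (compare \cite[Proposition 5.1]{DGS}). The depth is then a supersolution of an equation of $p$-Laplace type with $p>3$. This is a geometric counterpart of an observation of Trudinger and Wang \cite{TW} about $2$-convex functions, and it yields a weak Harnack inequality. A barrier carries the resulting lower bounds to infinity, where they are compared with the mass. The optimal constant comes from averaging over spheres.

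Section \ref{s-mass} contains the definitions and the estimate at infinity. The sign of the mean curvature is established in Section \ref{s-sign}. Sections \ref{s-local} and \ref{s-volume} give the local and the global estimates. Theorems \ref{main} and \ref{intrinsic} are proved in Sections \ref{s-flat} and \ref{s-intrinsic}.

\section{The mass of asymptotically hyperbolic graphs}\label{s-mass}

We use polar coordinates $(r,\theta)$ on $\Hb^n$, and write $B_r$ and $S_r$ for balls and spheres. For $o\in\Hb^n$ let $V_o=\cosh d(o,\cdot)$, so that $\nabla^2V_o=V_ob$ and $|\nabla\log V_o|\leq1$. The function $V$ corresponds to the origin. Derivatives, norms and integrals refer to $b$ unless we say otherwise. The letters $C$ and $c$ denote positive constants that depend only on $n$.

\begin{definition}[\cite{DGS,C}]\label{def-graph}
Let $\Omega\subset\Hb^n$ be a bounded open set with smooth boundary and connected complement, and put $D=\Hb^n\setminus\overline\Omega$. Let $f$ be continuous on $\overline D$ and smooth on $D$. Its graph $M$ has the metric $g=b+e$, where $e=V^2df\otimes df$. The graph is \emph{asymptotically hyperbolic} if $|e|\to0$ at infinity and
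\[
\big(|e|^2+|\nabla e|^2+|R+n(n-1)|\big)V
\]
is integrable near infinity. It is \emph{entire} if $\Omega=\emptyset$. It has \emph{minimal boundary} if $f$ is locally constant on $\pr\Omega\neq\emptyset$ and $|\nabla f|\to\infty$ at $\pr\Omega$. In that case $M$ is understood to be a hypersurface with boundary, of class $C^1$ up to the boundary.
\end{definition}

The regularity at the boundary is not specified in \cite{C}, while in \cite{CGP} the embedding is smooth. By \cite{CH}, the limit
\begin{equation}\label{mass}
m(o)=\frac1{2(n-1)\omega_{n-1}}\lim_{r\to\infty}\int_{S_r}\big(V_o(\dv e-d\tr e)+(\tr e)\,dV_o-e(\nabla V_o,\cdot)\big)(\pr_r)
\end{equation}
exists for every $o$. The \emph{mass} is $\m=\inf_om(o)$, and the graph is \emph{balanced} if the origin attains this infimum.

Since $V|\nabla f|\to0$, the function $f$ converges uniformly along rays and its oscillation on $S_r$ tends to zero. After a vertical translation we may therefore assume that
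\[
f\to0\ \text{ at infinity},\qquad\Pi=\{s=0\}.
\]
Put
\[
\xi=V\nabla f,\qquad W=\sqrt{1+|\xi|^2},\qquad w=\xi/W .
\]
The volume element of $M$ is $W d\mu^b$, and the upward unit normal is $\nu=(VW)^{-1}\pr_s-w$. The field $w$ is continuous up to $\pr\Omega$, where it equals $\pm\mathbf n$, with $\mathbf n$ the outer normal of $\Omega$. We say that $f$ \emph{rises} from a component of $\pr\Omega$ if the sign there is $+$; then $\pr_{\mathbf n}f\to+\infty$.

By the Jordan--Brouwer theorem, each component of $\Omega$ has connected boundary. We extend $f$ to be locally constant on $\overline\Omega$. The extension is continuous and lies in $W^{1,1}_{\rm loc}(\Hb^n)$. On $\Omega$, the quantities $\xi$, $w$ and the second fundamental form are zero.

\begin{example}[AdS-Schwarzschild graphs]\label{schw}
The graph $M_m$ of mass $m>0$ is given, outside its horizon, by
\[
f_m(r)=-\int_r^\infty\frac{\sqrt{2m}\,\sinh^{1-n/2}t}{\cosh t\,\sqrt{\cosh^2t-2m\sinh^{2-n}t}}\,dt .
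\]
Hence $-f_m\geq\sqrt{2m}\,G$. As $m\to0$, we have $-f_m/\sqrt{2m}\to G$ locally uniformly on $\{r>0\}$.
\end{example}

The mass enters our arguments only through the next lemma.

\begin{lemma}\label{infinity}
For every $o\in\Hb^n$,
\[
\limsup_{T\to\infty}\frac1T\int_{B_T}V_o\,(Vf)^2\leq\frac{8\,\omega_{n-1}}{(n+2)^2}\,m(o).
\]
The balls $B_T$ may be centered at any fixed point.
\end{lemma}

\begin{proof}
The left side does not depend on the center, so we use the origin. Write $e_{rr}=e(\pr_r,\pr_r)$ and $e_S=\tr e-e_{rr}$, and let $\top$ denote the part tangent to $S_r$. Then
\[
(\dv e-d\tr e)(\pr_r)=\coth r\,\big((n-1)e_{rr}-e_S\big)-\pr_re_S+\dv_{S_r}\big(e(\pr_r,\cdot)^\top\big).
\]
So the integral in \eqref{mass} equals
\[
\int_{S_r}\Big(V_o\coth r\,\big((n-1)e_{rr}-e_S\big)-V_o\,\pr_re_S+e_S\,\pr_rV_o-2e(\nabla^\top V_o,\pr_r)\Big).
\]
Let $I(r)=\int_{S_r}V_oe_{rr}$ and $J(r)=\int_{S_r}V_oe_S$. Since $e\geq0$ and $\nabla\log V_o-\pr_r\to0$ uniformly, the last expression is $(n-1)I+nJ-J'+o(1)(I+J)$. Fix $\veps\in(0,1)$. For $r\geq r_0$, with $r_0$ large,
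\[
(n-1-\veps)I+(n-\veps)J-J'\leq2(n-1)\omega_{n-1}m(o)+\veps=:\mu .
\]
If $(n-\veps)J>\mu$ at some such $r$, then $J$ grows at least like $e^{(n-\veps)r}$. This is impossible, because $e^{-nr}J^2$ is integrable by the Cauchy--Schwarz inequality and the integrability of $V|e|^2$. Hence $J$ is bounded, and
\begin{equation}\label{Iest}
\int_{r_0}^TI\,dr\leq\frac{\mu\,T}{n-1-\veps}+O(1).
\end{equation}
Let $\lambda=\frac{n+2}2-\veps$. For large $r$ we have $\pr_r\log(V_oV^2\sinh^{n-1}r)\geq2\lambda$. Writing $f=-\int_r^\infty\pr_rf$ and using Cauchy--Schwarz, we get
\[
\int_{S_r}V_o(Vf)^2\leq\frac1\lambda\int_0^\infty e^{-\lambda t}I(r+t)\,dt .
\]
Integrate in $r$, apply \eqref{Iest}, and let $\veps\to0$.
\end{proof}

\section{The sign of the mean curvature}\label{s-sign}

From now on $M$ is as in Theorem \ref{main}, and we identify its interior with $D$. Let $A$ and $H$ be the second fundamental form and the mean curvature with respect to $\nu$. Define $Q\zeta=\nabla^2\zeta-\zeta b$. By \cite[Section 3]{DGS},
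\begin{equation}\label{sff}
WA=Q(Vf)+\la\xi,\nabla\log V\ra\,\xi\otimes\xi,\qquad Q(Vf)=V\nabla^2f+dV\otimes df+df\otimes dV .
\end{equation}
The Gauss equation gives $|A|_g^2\leq H^2$. So each principal curvature $k$ satisfies $k^2+(H-k)^2/(n-1)\leq H^2$. Where $H\geq0$, this means
\begin{equation}\label{pinch}
-\frac{n-2}n\,Hg\leq A\leq Hg .
\end{equation}

\begin{thm}\label{sign}
Suppose that $f\not\equiv0$. After replacing $f$ by $-f$ if necessary, $H\geq0$ on $D$, $f<0$ on $\Hb^n$, and $f$ rises from every component of $\pr\Omega$.
\end{thm}

As in \cite{HW1,HW2,DGS}, we study the set $Z=\{H=0\}=\{A=0\}\subset D$. Embed $\Hb^{n+1}$ in Minkowski space by
\[
(s,r,\theta)\mapsto(V\cosh s,\ \theta\sinh r,\ V\sinh s),
\]
and regard $\nu=(\nu_0,\nu',\nu_{n+1})$ as a vector-valued function on $D$. Its differential vanishes on $Z$. By Sard's theorem, $\nu$ is constant on each connected component of $Z$; this argument is due to Sacksteder \cite{Sa}. Let $Z_0\subset Z$ be the set where $\nu=(0,0,1)$, that is, where $f=0$ and $df=0$. It is a union of components of $Z$, and it stays away from $\pr\Omega$.

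Fix a component $K$ of $Z\setminus Z_0$, with normal $\nu$. It lies in the hyperplane $P=\nu^\perp\cap\Hb^{n+1}$, which is tangent to $M$ along $K$. The function
\[
\ell=\la\pr_s,\nu\ra=V(\nu_{n+1}\cosh s-\nu_0\sinh s)
\]
is linear on Minkowski space, so its Hessian on $P$ is $\ell g_P$. On $K$ we have $\ell=V/W$. Thus $K$ lies in the convex set $P^+=P\cap\{\ell>0\}$. It is closed in $P^+$, since $W\to\infty$ at $\pr\Omega$.

Call a smooth function $\phi$ on $P$ \emph{admissible} at a point if, at that point, $\la\cT,\nabla^2\phi\ra>0$ for every symmetric endomorphism $\cT\neq0$ with
\begin{equation}\label{cone}
0\leq\cT\leq\tfrac2n(\tr\cT)\,\mathrm{Id}.
\end{equation}
This is an open condition.

\begin{lemma}\label{maxprinc}
Let $O$ be a component of $P^+\setminus K$. If $\phi$ is admissible at $p\in\overline O\cap P^+$, then $\phi|_{\overline O}$ does not have a local maximum at $p$.
\end{lemma}

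\begin{proof}
Suppose it does. Taking $\cT=\mathrm{Id}$ shows that $p\notin O$, so $p\in K$. Subtracting $d(p,\cdot)^4$ from $\phi$, we make the maximum strict. The nearest point projection to $P$ identifies a neighborhood of $p$ in $M$ with a small ball $N\subset P^+$, and it fixes the points of $K$. The metrics $g$ and $g_P$ agree to first order at $p$. So we may assume that $\phi$ is admissible for $g$ throughout $N$. We use $g$ for the rest of this proof.

On $N$ define
\[
\cT=\one_O\,\operatorname{sgn}(H)\,(H\,\mathrm{Id}-A).
\]
The last factor is smooth, vanishes on $Z$, and is divergence free by the Codazzi equation. The other factors are locally constant off $Z$. Hence $\cT$ is locally Lipschitz and $\dv\cT=0$ almost everywhere. It satisfies \eqref{cone}, by \eqref{pinch} applied to $\pm A$.

For $t$ slightly less than $\phi(p)$, the field $(\phi-t)_+\cT\nabla\phi$ has compact support in $N$. Therefore
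\[
0=\int_{N\cap\{\phi>t\}}\la\cT\nabla\phi,\nabla\phi\ra+(\phi-t)\la\cT,\nabla^2\phi\ra .
\]
It follows that $\cT=0$ near $p$, so that $O\subset Z$ near $p$. Take $x\in O$ close to $p$, and follow the segment from $x$ to $p$ until it first meets $\pr O$. The corresponding arc in $M$ lies in $Z$ and meets $K$, so it lies in $K$. This contradicts $x\in O$.
\end{proof}

\begin{lemma}\label{nonsep}
The set $P^+\setminus K$ is connected.
\end{lemma}

\begin{proof}
Suppose that a sequence in $K$ has $r\to\infty$ and $\theta\to\theta_0$. Along it $s\to0$ and $\ell/V=1/W\to1$. Hence $\nu_{n+1}=1$, and so $|\nu'|=|\nu_0|$. This number is not zero, since $K\not\subset Z_0$. The equation of $P$ gives $\nu'\cdot\theta_0=\nu_0$, so $\theta_0=\nu'/\nu_0$. Thus $K$ has at most one ideal point $\theta_0$, and this is not an ideal point of $\{\ell=0\}$.

The ideal points of $P^+$ form a closed spherical cap or a whole sphere, of dimension $n-1\geq2$. This set stays connected when $\theta_0$ is removed. In the Klein model, each remaining point has a neighborhood whose intersection with $P^+$ is convex and misses $K$. All these intersections lie in a single component of $P^+\setminus K$.

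Suppose there is another component $O$. If $O$ is bounded, then $\ell$ has a positive maximum on $\overline O$, contrary to Lemma \ref{maxprinc}. So $O$ has exactly one ideal point, namely $\theta_0$.

Use upper half-space coordinates $(x,t)$ on $P$, with $\theta_0=\infty$. The set $\overline O\cap\{\ell=0\}$ is compact, so it lies in some cylinder $\{|x|<a\}$. For $|x_0|>a$, the function
\[
\phi=\big((|x_0|-a)^2-|x-x_0|^2-t^2\big)/t
\]
has Hessian $\phi g_P$, and $\overline O\cap\{\phi\geq0\}$ is a compact subset of $P^+$. By Lemma \ref{maxprinc}, $\phi\leq0$ on $O$. Varying $x_0$ gives $O\subset\{|x|\leq a\}$. In particular $t$ is bounded away from zero on $O$, and it takes all large values $t_0$ there.

Now consider
\[
\phi=|x|^2/t^2-\tfrac14\log^2(t/t_0).
\]
It attains a non-negative maximum on $\overline O$, at a point where $|\log(t/t_0)|\leq2a/t$. As $t_0\to\infty$, this forces first $t\to\infty$ and then $t/t_0\to1$. So the maximum point lies in $P^+$, and its distance to $(0,t_0)$ tends to zero.

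At $(0,t_0)$ the Hessian of $\phi$ has eigenvalues $2,\dots,2,-\frac12$. Hence \eqref{cone} gives $\la\cT,\nabla^2\phi\ra\geq(2-\frac5n)\tr\cT>0$. Dilations are isometries, so $\phi$ is admissible on a ball about $(0,t_0)$ whose radius does not depend on $t_0$. This contradicts Lemma \ref{maxprinc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sign}]
We use Alexander duality with $\mathbb Z_2$ coefficients \cite[Section 6.9]{Sp}: if $F$ is closed in an $n$-manifold $X$, then $\check H^{n-1}_c(F)\cong H_1(X,X\setminus F)$. Taking $X=P^+$, Lemma \ref{nonsep} gives $\check H_c^{n-1}(K)=0$ for every component $K$ of $Z\setminus Z_0$.

Let $X$ be a component of $D\setminus Z_0$. We claim that $\check H^{n-1}_c(Z\cap X)=0$. Suppose that $\alpha$ is a non-zero class. By Zorn's lemma and the continuity of \v Cech cohomology (applied to one-point compactifications), there is a minimal closed set $F\subset Z\cap X$ with $\alpha|_F\neq0$. Cohomology is additive over a splitting into two disjoint closed sets, so $F$ is connected. Then $F$ lies in some $K$, and $\alpha|_K\neq0$. This contradiction proves the claim.

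By duality, $X\setminus Z$ is connected or empty. So $H$ does not change sign on $X$, and we may assume that $H\geq0$ there.

If $\overline X$ meets a component of $\pr\Omega$, then $X$ contains a collar of it. Suppose that $f$ does not rise from this component. Then the collar contains a closed level hypersurface of $f$ on which $\nabla f$ points inward. At its farthest point from the origin, $\nabla^2f$ is negative definite on its tangent space. By \eqref{sff}, so is $A$. This is impossible, because $A\leq Hg$ says that $A$ has non-negative trace on every tangent hyperplane. Hence $f$ rises.

By \eqref{sff}, $H\geq0$ is a linear elliptic inequality for $f$, with locally bounded coefficients and no zeroth order term. If $f\geq0$ somewhere in $X$, then $f|_X$ attains its supremum, since $f$ vanishes on $Z_0$ and at infinity and rises from $\pr\Omega\cap\overline X$. By the strong maximum principle $f$ is then constant on $X$. The constant must be zero, which gives $X\subset Z_0$, a contradiction. So $f<0$ on $X$.

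If $X\neq D$, some ball in $X$ touches $Z_0$. Hopf's lemma gives $df\neq0$ at the touching point, which is false. Therefore $X=D$, and the theorem follows.
\end{proof}

\section{Local estimates}\label{s-local}

Theorem \ref{main} is trivial if $f\equiv0$, so we assume the conclusions of Theorem \ref{sign}. Define the depth and the truncated depth
\[
v=-Vf>0,\qquad u=\min\{v,1\},
\]
and the exponents
\[
q=\frac{2(n-1)}{n-2},\qquad p=q+1,\qquad\sigma=\frac{2+q}2\in(2,q).
\]

\begin{lemma}\label{divlemma}
Let $2\leq a\leq q$, and let $\varphi\geq0$ be a compactly supported Lipschitz function on $M$. Then
\[
\int_{\pr\Omega}V^a\varphi+\frac{q-a}{q-1}\int_DV^a|w|^{a-1}H\varphi\leq-\int_DV^a|w|^{a-1}\la w,\nabla\varphi\ra .
\]
\end{lemma}

\begin{proof}
Let $Y=Vw$. In the chart $\pi$, the part of the Killing field $\pr_s$ tangent to $M$ is $Y/W$, and its $g$-length is $|Y|$. Since $\la\pr_s,\nu\ra=V/W$, its symmetrized covariant derivative on $M$ is $(V/W)A$. Also $\dv_g(\cdot)=W^{-1}\dv(W\,\cdot)$. Hence, for a $C^1$ function $\Phi$,
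\begin{equation}\label{divY}
\dv\big(\Phi(|Y|)Y\big)=V\big(\Phi(|Y|)\,H+|Y|\,\Phi'(|Y|)\,A(\tau,\tau)\big),
\end{equation}
where $\tau$ is a $g$-unit vector parallel to $Y$. Take $\Phi(t)=t^{a-1}$. By \eqref{pinch}, $A(\tau,\tau)\geq-H/(q-1)$. Multiply by $\varphi$, integrate by parts over $\{d(\cdot,\Omega)>\veps\}$, and let $\veps\to0$, using $w=\mathbf n$ on $\pr\Omega$.
\end{proof}

We collect the quantities to be estimated in
\[
\cE=u^2+|w|^2+|w||\xi|\one_{\{v<1\}}+|w|H .
\]
The proof of the next proposition follows the method of Moser \cite{Mo} and of Bombieri and Giusti \cite{BG}. See also \cite{Tr} for equations of mean curvature type.

\begin{prop}\label{local}
Let $x_0\in\Hb^n$, $B_t=B_t(x_0)$ and $\underline u=\underline u(x_0)=\inf_{B_1}u$. For every interval $I\subset\R$,
\begin{gather}
\int_{B_1}\big(u^\sigma+|\nabla u^\sigma|\big)\leq C\underline u^\sigma,\qquad
|\pr\Omega\cap B_1|+\int_{B_1}\cE\leq C\underline u^2,\label{loc1}\\
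\int_{B_1\cap\{f\in I\}}|w||\xi|\leq C\big(1+V(x_0)|I|\big)\,\underline u^2 .\label{loc2}
\end{gather}
\end{prop}

\begin{proof}
Let $L=e^7$ and $y=\min\{-V(x_0)f,L\}$. On $B_6$ we have $e^{-6}\leq V/V(x_0)\leq e^6$. So on $B_6$ the function $y$ is comparable to $u$, and $\{v<1\}\subset\{y<L\}$. On $\{y<L\}$ we have $\nabla y=-(V(x_0)/V)\,\xi$.

\emph{Step 1: an energy inequality.} Let $\gamma\leq\sigma$ be real, and let $\eta$ be a cutoff function supported in $B_6$. Lemma \ref{divlemma}, with $a=q$ and $\varphi=\eta^p(y^{\gamma-q}-L^{\gamma-q})$, gives
\[
(q-\gamma)\int_{\{y<L\}}\eta^py^{\gamma-p}|w|^q|\xi|\leq C\int_{\{y<L\}}y^\gamma\Big(\frac{\eta|w|}y\Big)^q|\nabla\eta| .
\]
Put $\Psi=1+y^{-p}|w|^q|\xi|$. Since $|w|\leq|\xi|$ and $q-\gamma\geq q-\sigma>0$, Young's inequality yields
\begin{equation}\label{energy}
\int_{B_t\cap\{y<L\}}y^\gamma\Psi\leq\frac C{(t'-t)^p}\int_{B_{t'}}y^\gamma,\qquad1\leq t<t'\leq6 .
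\end{equation}
We also have the pointwise bounds
\begin{equation}\label{pointwise}
|\xi|\leq Cy\Psi,\qquad|w||\xi|\leq Cy^2\Psi .
\end{equation}
Indeed, if $|\xi|\leq1$ then $\Psi\geq1+c(|\xi|/y)^p$. If $|\xi|>1$ then $\Psi\geq cy^{-p}|\xi|$, and $y\leq L$.

\emph{Step 2: the weak Harnack inequality.} Let $n'=n/(n-1)$. By \eqref{energy}, \eqref{pointwise} and the Sobolev inequality for $W^{1,1}(B_t)$,
\begin{equation}\label{revholder}
\|y^\gamma\|_{L^{n'}(B_t)}\leq C\|y^\gamma\|_{W^{1,1}(B_t)}\leq\frac{C(1+|\gamma|)}{(t'-t)^p}\int_{B_{t'}}y^\gamma\qquad(\gamma\leq\sigma).
\end{equation}
With $\gamma=0$, \eqref{energy} and \eqref{pointwise} give $\int_{B_5}|\nabla\log y|\leq C$. By the Poincar\'e inequality, $\int_{B_5}|\log(y/k)|\leq C$ for some $k>0$.

Let $F$ be either $y/k$ or $k/y$. There is $N=N(n)$ such that
\begin{equation}\label{moser}
\|F\|_{L^\sigma(B_t)}^\gamma\leq\frac C{(t'-t)^N}\int_{B_{t'}}F^\gamma\qquad(0<\gamma\leq1).
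\end{equation}
For $F=k/y$, iterate \eqref{revholder} with the exponents $-\gamma(n')^j$, $j\geq0$. This gives \eqref{moser} even with the $L^\infty$ norm on the left. For $F=y/k$, iterate from the exponent $\sigma(n')^{-j}\in(\gamma/n',\gamma]$ up to $\sigma$, and apply H\"older's inequality.

For $4\leq t\leq5$ let $\psi(t)=\max\{3,\log\|F\|_{L^\sigma(B_t)}\}$, which is finite. Write $\psi=\psi(t')$ and choose $\gamma=(\log\psi)/\psi$. The set $B_5\cap\{F>e^{\psi/2}\}$ has measure at most $C/\psi$. Hence
\[
\int_{B_{t'}}F^\gamma\leq Ce^{\gamma\psi/2}+e^{\gamma\psi}(C/\psi)^{1-\gamma/\sigma}\leq C\psi^{1/2},
\]
and \eqref{moser} gives
\[
\log\|F\|_{L^\sigma(B_t)}\leq\psi\Big(\frac12+\frac{\log\big(C(t'-t)^{-N}\big)}{\log\psi}\Big).
\]
Either the last fraction is at most $\frac14$, or $\psi\leq C(t'-t)^{-4N}$. In both cases
\[
\psi(t)\leq\tfrac34\psi(t')+C(t'-t)^{-4N}.
\]
Iterate along $t_j=5-\lambda^j$, where $\frac34<\lambda^{4N}<1$, to obtain $\psi(4)\leq C$. The two choices of $F$ now give $\|y\|_{L^\sigma(B_4)}\leq Ck$ and $\sup_{B_3}k/y\leq C$. Therefore
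\begin{equation}\label{harnack}
\|y\|_{L^\sigma(B_4)}\leq C\underline u .
\end{equation}

\emph{Step 3: conclusion.} We have $|\nabla u|\leq(|\xi|+u)\one_{\{v<1\}}$. So the first estimate in \eqref{loc1} follows from \eqref{harnack} and \eqref{revholder} with $\gamma=\sigma$.

Next take $\gamma=2$ in \eqref{energy}, and use \eqref{pointwise} and $|w|^2\leq|w||\xi|\one_{\{v<1\}}+u^2$. This bounds the integrals over $B_2$ of the first three terms of $\cE$ by $C\underline u^2$. Let $\eta$ be a cutoff function between $B_1$ and $B_2$. Lemma \ref{divlemma} with $a=2$ and $\varphi=\eta$ then completes \eqref{loc1}.

Finally, take $a=2$ and $\varphi=\eta\,V(x_0)\,|I\cap(-\infty,f)|$. This gives
\[
\int_{B_1\cap\{f\in I\}}|w|^2|\xi|\leq CV(x_0)|I|\int_{B_2}|w|^2 .
\]
Since $|w||\xi|=|w|^2W\leq|w|^2(1+|\xi|)$, we obtain \eqref{loc2}.
\end{proof}

\section{Volume estimates}\label{s-volume}

In this section $(r,\theta)$ are polar coordinates about an arbitrary point $o$, while $V$ keeps its meaning. Put $\Theta=b^{-1}+\frac n{n-2}\pr_r\otimes\pr_r$ and
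\[
\cL\zeta=\la\Theta,Q\zeta\ra=q(\zeta_{rr}-\zeta)+(n-1)(\zeta_r\coth r-\zeta)+\Delta_{S_r}\zeta .
\]
The positive definite tensor $\tilde\Theta=g^{-1}+\frac n{n-2}|\pr_r|_g^{-2}\pr_r\otimes\pr_r$ satisfies $\la\tilde\Theta,A\ra\geq0$, by \eqref{pinch}. So by \eqref{sff}, off $\pr\Omega\cup\{o\}$,
\begin{equation}\label{linear}
\la\tilde\Theta,Q(Vf)\ra\geq-C|\xi|^3\quad\text{and}\quad|\tilde\Theta-\Theta|\leq C|\xi|^2\qquad\text{where }|\xi|\leq1 .
\end{equation}

\subsection{A barrier}

\begin{prop}\label{global}
We have
\[
\int_{\Hb^n}\underline u^2+\int_{\Hb^n}\cE+|\pr\Omega|+|\Omega|\leq C\m,\qquad\int_{\Hb^n}|\nabla u^\sigma|\leq C\m^{\sigma/2}.
\]
\end{prop}

\begin{proof}
Let $\delta$ be the mollification of $u$ by a fixed smooth radial probability kernel supported in the unit ball. By \eqref{loc1},
\begin{equation}\label{delta}
0<\underline u\leq\delta\leq C\underline u\leq Cu,\qquad|\nabla\delta|+|\nabla^2\delta|\leq C\delta .
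\end{equation}
Fix $r_0\geq1$. For $t=r-r_0\geq0$ define
\[
\zeta(r,\theta)=\veps\,\delta(r_0,\theta)\exp\Big(-\frac n2t+\Lambda(e^{-t}-1)\Big),
\]
where $\Lambda$ and $\veps$ will depend only on $n$. With $\lambda=\frac n2+\Lambda e^{-t}$ we have $\zeta_r=-\lambda\zeta$ and $\zeta_{rr}\geq\lambda^2\zeta$. By \eqref{delta}, $|\Delta_{S_r}\zeta|\leq Ce^{-2t}\zeta$. Also $\coth r-1\leq Ce^{-2t}$. Since $q(\frac n2-1)=n-1$,
\[
\frac{\cL\zeta}\zeta\geq(\lambda+1)\big(q(\lambda-1)-(n-1)\big)-C\lambda e^{-2t}=(\lambda+1)q\Lambda e^{-t}-C\lambda e^{-2t},
\]
with $C$ independent of $\Lambda$. Fix $\Lambda$ so large that $\cL\zeta\geq e^{-t}\zeta$. Then $|\nabla\zeta|+|\nabla^2\zeta|\leq C\zeta$ and $\zeta\leq\veps e^{-nt/2}$.

We claim that $\zeta\leq u$ on $\{r\geq r_0\}$ if $\veps$ is small. This holds on $S_{r_0}$ by \eqref{delta}. If it fails somewhere, then $f+\zeta/V$, which tends to zero at infinity, has a positive maximum at a point with $r>r_0$. This point is not on $\pr\Omega$, where $\pr_{\mathbf n}f=+\infty$. At this point,
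\[
|\xi|=|V\nabla(\zeta/V)|\leq C\zeta\leq1,\qquad Q(Vf)\leq-Q\zeta .
\]
Now \eqref{linear} gives $\cL\zeta\leq C\zeta^3$. Hence $e^{-t}\leq C\veps^2e^{-nt}$, which is false for small $\veps$. This proves the claim.

It follows that $\int_{S_r}V_ou^2\geq c\int_{S_{r_0}}V_o\delta^2$ for all $r\geq r_0$. By Lemma \ref{infinity},
\[
\cosh r_0\int_{S_{r_0}}\delta^2\leq C\,m(o).
\]
Divide by $\cosh r_0$ and integrate over $r_0\geq1$. The unit ball is covered by the bound $|\nabla\log\delta|\leq C$, so $\int_{\Hb^n}\delta^2\leq Cm(o)$. The left side does not depend on $o$. Hence $\int\delta^2\leq C\m$, and so also $\sup\delta^2\leq C\m$.

Now integrate \eqref{loc1} with respect to $x_0\in\Hb^n$. Finally, $(n-1)|\Omega|\leq|\pr\Omega|$, because $\Delta r\geq n-1$.
\end{proof}

\subsection{The optimal constant}

\begin{prop}\label{L1}
For every $o\in\Hb^n$ and $\rho>0$,
\[
\int_{B_\rho(o)}u\leq\kappa_n(\rho)\sqrt\m+C\m .
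\]
\end{prop}

\begin{proof}
Let $\bar u(r)$ be the mean of $u$ over $S_r$, and let $h=\bar u/\cosh r$.

\emph{Step 1: the behavior at infinity.} Let $o'$ be a point at distance $d$ from $o$. As $r\to\infty$,
\[
\frac{\sinh r}{V_{o'}}\to\frac1{\cosh d-\sinh d\,\cos\vartheta}
\]
uniformly, where $\vartheta$ is the angle with the direction of $o'$. The $(n-1)$th power of this limit is the Poisson kernel, which has mean $1$. So the limit itself has mean at most $1$. By Cauchy--Schwarz,
\[
\omega_{n-1}\,\bar u(r)^2\sinh^nr\leq(1+o(1))\int_{S_r}V_{o'}u^2 .
\]
Also $G(r)\cosh r\sim\frac2{n+2}\sinh^{-n/2}r$. Applying Lemma \ref{infinity} and taking the infimum over $o'$, we obtain
\begin{equation}\label{liminf}
\liminf_{r\to\infty}\,h/G\leq\sqrt{2\m}.
\end{equation}

\emph{Step 2: $u$ is almost a supersolution of $\cL$.} For a vector field $X$ put $\cD X=\nabla X+X\otimes d\log V$. Then $\cD\xi=Q(Vf)$ off $\pr\Omega$. The field $\xi_0=-V\nabla(u/V)$ satisfies $\cD\xi_0=-Qu$ in the sense of distributions.

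Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. The field $\xi_1=\chi(|\xi|)\xi$ vanishes near $\overline\Omega$ and is smooth on $\Hb^n$. On $\{v<1\}$ we have $\xi_0=\xi$, and almost everywhere on $\{v\geq1\}$ we have $|\xi_0|\leq1=u^2$. Hence
\[
|\xi_0-\xi_1|\leq C\cE .
\]
Where $|\xi|\leq1$, \eqref{sff} and $|A|_g\leq H$ give $|Q(Vf)|+|\nabla\xi|\leq C(H+|\xi|)$. With \eqref{linear} we get
\[
\la\Theta,\cD\xi_1\ra\geq-C|\xi|\,(H+|\xi|)\one_{\{|\xi|\leq1\}}\geq-C\cE .
\]
Write $\cL u=-\la\Theta,\cD\xi_1\ra+\la\Theta,\cD(\xi_1-\xi_0)\ra$, and note that $|\nabla\Theta|\leq C\coth r$. For every Lipschitz $\varphi\geq0$ with compact support in $\Hb^n\setminus\{o\}$, it follows that
\begin{equation}\label{almost}
(\cL u)(\varphi)\leq C\int_{\Hb^n}\cE\,\big(|\nabla\varphi|+\varphi\coth r\big).
\end{equation}

\emph{Step 3: a radial test function.} A direct computation gives
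\[
\cosh r\,\sinh^{(n-2)/2}r\ \cL\bar u=-q\,(h'/G')' .
\]
For $\varphi=\psi(r)\cosh r\,\sinh^{-n/2}r$, inequality \eqref{almost} thus becomes
\begin{equation}\label{ode}
\int_0^\infty\frac{\psi'h'}{G'}\,dr\leq C\int_{\Hb^n}\cE\,\frac{\cosh r}{\sinh^{n/2}r}\,\big(|\psi'|+\psi\coth r\big).
\end{equation}
Define $\psi_0$ by $\psi_0(0)=0$ and $\psi_0'=-\frac1n\sinh^n(\min\{r,\rho\})\,G'$. Since $n\geq3$,
\[
\psi_0'+\psi_0\coth r\leq C\,\frac{\sinh^{n/2+1}r}{\cosh^2r},
\]
with $C$ independent of $\rho$. Integration by parts gives $\sqrt2\,\omega_{n-1}\psi_0(\infty)=\kappa_n(\rho)$.

For $T>\max\{1,\rho\}$, let $\psi=\psi_0$ on $[0,T]$ and $\psi=\psi_0(T)G/G(T)$ on $[T,\infty)$. On the second interval $|\psi'|\leq C\psi\leq C\psi_0$. Apply \eqref{ode} to $(\psi-\veps)_+$. The right side is at most $C\int\cE\leq C\m$. Letting $\veps\to0$ and integrating by parts on $[0,T]$, we find
\[
\frac1{\omega_{n-1}}\int_{B_\rho(o)}u-\frac{\sinh^n\rho}n\,h(T)-\psi_0(T)\,\frac{h(T)}{G(T)}\leq C\m .
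\]
Let $T\to\infty$ along a sequence that realizes \eqref{liminf}.
\end{proof}

\section{Convergence in the flat norm}\label{s-flat}

We orient graphs upward. For locally integral $n$-currents $T_1,T_2$ and an open set $U\subset\Hb^{n+1}$, the flat distance is
\[
d_{\mathcal F_U}(T_1,T_2)=\inf\{\mathbf M_U(\mathcal A)+\mathbf M_U(\mathcal B):\ T_1-T_2=\mathcal A+\pr\mathcal B\},
\]
where $\mathcal A$ and $\mathcal B$ are locally integral and $\mathbf M_U$ is the mass in $U$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $U$ have center $(s_0,o)$. Since $\pi$ is $1$-Lipschitz, $\pi(U)\subset B_\rho(o)$. The distance in $\Hb^{n+1}$ is given by
\[
\cosh d\big((s,x),(s',x')\big)=V(x)V(x')\big(\cosh(s-s')-1\big)+\cosh d(x,x').
\]
So the heights of the points of $U$ over any unit ball $B_1(x_0)$ lie in an interval $I$ with
\begin{equation}\label{interval}
V(x_0)|I|\leq Ce^\rho .
\end{equation}

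Let $\mathcal A$ be the graph of the extended function $f$ over $\Omega$, and let $\mathcal B$ be the region $\{f(x)<s<0\}$. With suitable orientations, $M-\Pi=\mathcal A+\pr\mathcal B$. By Proposition \ref{global}, $\mathbf M_U(\mathcal A)\leq|\Omega|\leq C\m$. The part of $\mathcal B\cap U$ over a point $x$ has length at most $\min\{v(x),Ce^\rho\}$, by \eqref{interval}. Hence
\[
\mathbf M_U(\mathcal B)\leq\int_{B_\rho(o)}u+Ce^\rho\,|\{v\geq1\}|\leq\kappa_n(\rho)\sqrt\m+Ce^\rho\m,
\]
by Propositions \ref{global} and \ref{L1}. This proves \eqref{flat}.

Next, $0\leq W-1\leq|w||\xi|$. By \eqref{loc2} and \eqref{interval},
\[
\int_{B_1(x_0)\cap\pi(E)}(W-1)\leq Ce^\rho\,\underline u(x_0)^2 .
\]
Integrating in $x_0$ and using Proposition \ref{global} gives \eqref{area}. The same proposition bounds $|\pr M|=|\pr\Omega|$.

It remains to prove the lower bound in \eqref{sharp}. Let $\eta\in C_c^\infty(B_\rho\setminus\{0\})$ with $0\leq\eta\leq1$. Choose $\chi\in C^\infty_c(\R)$ with $|\chi|,|\chi'|\leq1$ and $\chi(t)=t$ near $0$. If its support is small, the form
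\[
\alpha=\chi(Vs)\,\eta\,\pi^*d\mu^b
\]
has compact support in $U$. Since $d\alpha=\chi'(Vs)\,\eta\,V ds\wedge\pi^*d\mu^b$, both $\alpha$ and $d\alpha$ have norm at most $1$. For small $m$, Example \ref{schw} gives
\[
d_{\mathcal F_U}(M_m,\Pi)\geq|(M_m-\Pi)(\alpha)|=\int\eta V|f_m|\geq\sqrt{2m}\int\eta VG .
\]
As $\eta\uparrow1$, the quantity $\sqrt2\int\eta VG$ tends to $\kappa_n(\rho)$.
\end{proof}

\begin{remark}\label{correction}
No other horizontal hyperplane gives a better exponent. To see this, use the form $\chi(s)\,\eta\,\pi^*d\mu^b$ with $|\eta|\leq1$, $\int\eta=0$ and $\int\eta G\neq0$. Its integral over every $\{s=h\}$ vanishes, while its integral over $M_m$ is of order $\sqrt m$. So for $n=3$ the bound of order $\m$ in \cite[Theorem 5.1]{C} fails.

Similarly, $-f_m\geq\sqrt{2m}\,G$ contradicts the height bound $C\m^{1/(n-2)}$ of \cite[Lemma 4.8]{C} for $n=3$, and also for $n=4$, where $G$ is unbounded near $0$. The reason is that the Minkowski-type inequality used there acquires a factor $k$ when the curvature is rescaled to $-k^2$. The next corollary shows that the qualitative statement \cite[Theorem 1.1]{C} is true.
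\end{remark}

As in \cite{C}, we take the mean curvature upward, and define the volume $\mathcal V(h)$ of a level set as the perimeter of $\{f<h\}$.

\begin{coro}\label{currents}
Let $M_i$ be graphs as in Theorem \ref{main} with $\m_i\to0$. Translate them vertically so that either $M_i$ is asymptotic to $\{s=0\}$, or $\mathcal V_i(0)\geq\beta\m_i>0$ for a fixed $\beta>0$. Then $M_i\to\{s=0\}$ in the sense of currents.
\end{coro}

\begin{proof}
The first case follows from \eqref{flat}. For the second it suffices to show, when $f\to0$ at infinity, that
\begin{equation}\label{levels}
\mathcal V(h)\leq C\,t^{-\sigma}\m^{\sigma/2}\qquad\text{for }h<0,\quad t=\min\{|h|,1\}.
\end{equation}
Indeed, $\sigma>2$, so the difference between the two normalizations then tends to zero.

By lower semicontinuity we may assume that $h$ is a regular value that is not taken on $\pr\Omega$. By \eqref{divY} and \eqref{pinch}, the field $Y_\veps=Y/\sqrt{|Y|^2+\veps}$ has non-negative divergence. The function $\varphi=\min\{1,(2t^{-\sigma}u^\sigma-1)_+\}$ equals $1$ on $\{f\leq h\}$. It has compact support, since $V|\nabla f|\to0$ implies $v\to0$. Apply the divergence theorem to $\varphi Y_\veps$ on $D\cap\{f>h\}$, and let $\veps\to0$. The terms on $\pr\Omega$ have a favorable sign, so $\mathcal V(h)\leq\int|\nabla\varphi|$. Proposition \ref{global} now gives \eqref{levels}.
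\end{proof}

\section{Convergence in the intrinsic flat distance}\label{s-intrinsic}

The intrinsic flat distance \cite{SW} between two integral current spaces is the infimum of the flat distances between their images, over all distance preserving embeddings into a common complete metric space. Following an idea of Allen, Perales and Sormani \cite{APS}, we estimate it by finding a large set on which the two distances nearly agree.

\begin{proof}[Proof of Theorem \ref{intrinsic}]
Identify $M_i$ with $\Hb^n\setminus\Omega_i$ through $\pi$. Its distance $d_i$ then satisfies $d_i\geq d$. Let $B$ be the closed $d$-ball of radius $\rho$ about $p_i$, and let $N_t$ be the closed $d_i$-ball of radius $t\leq\rho$. Then $N_t\subset B$. By slicing, for almost every $\rho$ the balls $N_\rho$ are integral currents for all $i$. We often omit the index $i$.

\emph{Step 1: a good set.} By Proposition \ref{global} there is a Lipschitz function $\chi\geq0$, equal to $1$ on $\overline\Omega$, with $\|\chi\|_{W^{1,1}}\leq C\m_i$. Put
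\[
\phi=u+\chi,\qquad F=|\nabla\phi|+|\xi|\one_{\{v<1\}} .
\]
Since $|\xi|\leq|w|+|w||\xi|$, the same proposition gives $\int_B(\phi+F)\to0$.

Fix $\veps\in(0,1)$. Call $(x,y)\in B\times B$ \emph{good} if $\phi(x)+\int_{[x,y]}F<\veps$, and if along the segment $[x,y]$ the function $\phi$ is absolutely continuous with derivative bounded by $F$. The second condition holds for almost all pairs. For a good pair, $\phi<1$ on the segment. So the segment lies in $D\cap\{v<1\}$, and $d_i(x,y)\leq d(x,y)+\veps$.

The segment inequality \cite[Theorem 2.11]{CC} on the convex set $B$ reads
\[
\int_{B\times B}\int_{[x,y]}F\leq C(n,\rho)\int_BF .
\]
Hence the measure $\beta_i$ of the bad pairs tends to zero. Let $E$ be the set of $x\in B$ whose bad partners $y$ have measure at most $\sqrt{\beta_i}$. Then $|B\setminus E|\leq\sqrt{\beta_i}$. For large $i$, any $x,x'\in E$ have a common good partner within distance $\veps$ of $x$, so $d_i(x,x')\leq d(x,x')+4\veps$.

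Letting $\veps\to0$ slowly, we obtain sets $E_i\subset B\setminus\overline\Omega_i$ and positive numbers $\veps_i\to0$ with
\begin{equation}\label{good}
|B\setminus E_i|\to0,\qquad d\leq d_i\leq d+\veps_i\quad\text{on }E_i\times E_i .
\end{equation}

\emph{Step 2: volumes.} By \eqref{area} and \eqref{good}, $\vol_g(N_\rho\setminus E_i)\to0$. So \eqref{noncollapse} implies $d_i(p_i,E_i)\to0$. Hence $d_i(p_i,\cdot)\leq d(p_i,\cdot)+o(1)$ on $E_i$. Uniformly in $t\leq\rho$, it follows that $|B_t(p_i)\setminus N_t|\to0$ and, by \eqref{area}, that $\vol_g(N_t)\to|B_t|$.

\emph{Step 3: a filling.} Extend $d_i$ and $d$ to the disjoint union $N_\rho\sqcup B$ by declaring the distance from $z\in N_\rho$ to $y\in B$ to be
\[
\inf_{x\in E_i\cap N_\rho}\big(d_i(z,x)+\veps_i+d(x,y)\big).
\]
This is a metric by \eqref{good}. Embed the union isometrically in $\ell^\infty$, and let $j_1$ and $j_2$ be the embeddings of the two pieces. The function $\varrho=\|j_1-j_2\circ\pi\|$ on $N_\rho$ is at most $\veps_i$ on $E_i$, and at most $4\rho+\veps_i$ everywhere. Thus $\int_{N_\rho}\varrho\,d\mu^g\to0$.

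Both $j_1$ and $j_2\circ\pi$ are $1$-Lipschitz. The linear homotopy between them shows that, for almost every $t$, the flat distance between the two images of $N_t$ is at most
\[
C\int_{N_t}\varrho\,d\mu^g+C\int\varrho\;d\|\pr N_t\| .
\]
Fix $\lambda\in(0,\rho)$. By the coarea formula and $|\pr M_i|\to0$, there are $t_i\in(\rho-\lambda,\rho)$ for which this expression tends to zero. By Step 2, the remaining pieces $N_\rho\setminus N_{t_i}$ and $B\setminus\pi(N_{t_i})$ each have volume at most $|B_\rho\setminus B_{\rho-\lambda}|+o(1)$. Let $i\to\infty$ and then $\lambda\to0$.
\end{proof}

\end{document}
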